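\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newenvironment{inproof}{\noindent{\it Proof.}}{\hfill$\blacksquare$\medskip}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\pp}{\boldsymbol{p}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{The exact length of shortest $k$-radius sequences for complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence of vertices of a graph $G$ is a \emph{$k$-radius sequence} if the ends of each edge occur somewhere at most $k$ positions apart. Let $f_k(G)$ be the least length of such a sequence. The number $f_k(K_{m,n})$ was known up to a factor $1+o(1)$. We determine it exactly for all $k\geq3$, $m\geq Ck$ and $n\geq Ck^{10}$, where $C$ is an absolute constant. Along the way we find a closed formula for the maximum cut in the $k$-th power of a long path. We also determine $f_k(K_{m,n})$ up to an additive constant when $k$ and $m$ are fixed.
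\end{abstract}

\section{Introduction}

\subsection{$k$-radius sequences}

Consider a computation which processes objects in pairs, on a machine whose fast memory has room for only $k+1$ objects. If each newly loaded object evicts the oldest one, then two objects are available together when they are loaded at most $k$ steps apart. Jaromczyk and Lonc \cite{JL} introduced $k$-radius sequences to model this situation when all pairs have to be processed. For $n$ objects and fixed $k$, Blackburn \cite{Bl} showed that $(1+o(1))\frac{n^2}{2k}$ loads are necessary and sufficient. Explicit constructions can be found in \cite{BM,CLTZ,JLT}.

\subsection{$k$-radius sequences for bipartite graphs}

D\k{e}bski, Lonc and Rz\k{a}\.{z}ewski \cite{DLR} let the required pairs form a graph $G$. A sequence $x_1,\ldots,x_s$ of vertices is a \emph{$k$-radius sequence for $G$} if every edge of $G$ equals $x_ix_j$ for some $i,j$ with $|i-j|\leq k$. We write $f_k(G)$ for the least possible $s$. Their main theorem says that for fixed $k$ and $m,n\to\infty$,
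\begin{equation}\label{old}
f_k(K_{m,n})=(1+o(1))\frac{mn}{k-a_k}.
\end{equation}
Here $a_k$ is the least limiting number, per term, of pairs of equal terms at distance at most $k$ in a long binary sequence. They estimated $a_k$ to within $1/2$ and conjectured that it equals
\[
z_k=\min_{k/2\leq j\leq k+1}\frac1j\left(\binom j2+\binom{k-j+1}2\right).
\]

This conjecture was in effect proved by Antoniuk, Dudek and Ruci\'nski \cite[Lemma 2.2]{ADR}, in a paper on randomly augmented graphs. They showed that a binary sequence of length $s$ has at least $z_ks-2k^2$ such pairs. (Their statement excludes runs of $k+1$ equal terms, but the proof treats these too.) So the constant in (\ref{old}) is known. As far as we know, the error term, which comes from the Frankl--R\"odl covering theorem, has not been improved.

\subsection{Our contributions}

We replace (\ref{old}) by an exact formula. Let $T=\binom{k+1}2$, let $t$ be the least positive integer with $t(t+1)\geq T$, and put
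\begin{gather*}
\mu=k-t,\qquad c=2\mu+1,\qquad \Delta=T-t^2,\qquad E=ct-\Delta,\\
\beta=\tfrac12(2c-k)(2c-k-1),\qquad \gamma=E/t=2k+1-t-T/t.
\end{gather*}
Then $\gamma=k-z_k=(2-\sqrt2)k+O(1)$. For a positive integer $s$, define integers $q,\rho$ by $s+2k+1=qt+\rho$ and $1\leq\rho\leq t$, and let
\begin{equation}\label{M}
M_k(s)=qE+c\rho-3T-\min\bigl\{\rho,\ \beta+1,\ \Delta+\max(t-\rho,1)\bigr\}.
\end{equation}
The following is our main result; it is proved at the end of Section \ref{sec:design}.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that for all $k\geq3$, $m\geq Ck$ and $n\geq Ck^{10}$,
\[
f_k(K_{m,n})=\min\{s:\ M_k(s)\geq mn\}.
\]
In particular, $f_k(K_{m,n})$ differs by at most $1$ from $\dfrac{mn+3T}{\gamma}-2k$.
\end{theorem}

Table \ref{tab} shows the first cases. No relation between $m$ and $n$ is assumed, so $m$ may stay fixed while $n$ grows.

\begin{table}[h]
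\centering
\begin{tabular}{|c|c|c|l|}
\hline
$k$ & $t$ & $\gamma$ & $f_k(K_{m,n})$\\ \hline
3 & 2 & $2$ & $\lceil mn/2\rceil+2$\\
4 & 3 & $8/3$ & $\lceil (3mn+20)/8\rceil$\\
5 & 4 & $13/4$ & $\lceil (4mn+40)/13\rceil$\\
6 & 5 & $19/5$ & $\lceil (5mn+69)/19\rceil$\\ \hline
\end{tabular}
\caption{The values given by Theorem \ref{main} for small $k$.}\label{tab}
\end{table}

The hypothesis on $m$ is best possible up to the value of $C$. Indeed, $f_k(K_{m,n})\geq n$ and $\gamma>k/2$, so the formula fails for $m\leq k/2$ and large $n$. The hypothesis $k\geq3$ is also necessary, since for $k\leq2$ divisibility can force a linear second term (see Section \ref{sec:small}). We do not claim that the exponent $10$ is optimal.

Problem 1 of \cite{DLR} asks for the asymptotics of $f_k(K_{m,n})$ when $m$ is constant. Theorem \ref{main} answers it explicitly for $k\geq3$ and $m\geq Ck$. The next theorem gives a less explicit answer in all cases.

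\begin{theorem}\label{fixed}
For fixed positive integers $k$ and $m$ we have $f_k(K_{m,n})=\varphi_k(m)\,n+O(1)$, where the rational number $\varphi_k(m)$ is the value of the finite linear program stated in Section \ref{sec:small}.
\end{theorem}

Thus, for each $k\geq3$, the two theorems determine $f_k(K_{m,n})$ for all $m$ and $n$ up to an additive constant depending only on $k$.

\subsection{Related problems}

Let $P_s^k$ be the graph on $\{1,\ldots,s\}$ in which two numbers are adjacent if they differ by at most $k$. Let $\mc(G)$ be the size of a maximum cut in $G$. A $k$-radius sequence of length $s$ for $K_{m,n}$ defines a cut in $P_s^k$, so
\begin{equation}\label{lower}
f_k(K_{m,n})\geq\min\{s:\ \mc(P_s^k)\geq mn\}.
\end{equation}
The lemma from \cite{ADR} gives $\mc(P_s^k)=\gamma s+O(k^2)$. We need the exact value.

\begin{theorem}\label{cut}
There is an absolute constant $C_0$ such that $\mc(P_s^k)=M_k(s)$ for all $k\geq3$ and $s\geq C_0k^4$.
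\end{theorem}

The proof uses the local estimates of \cite[Claims 1--3]{DLR} and a variant of the left-to-right rearrangement of \cite{ADR}. The new point is that the rearrangement can be started at no cost from a suitable place inside an optimal cut.

To attain (\ref{lower}), we have to map a given bipartite graph of bounded degree onto $K_{m,n}$, bijectively on edges. Edwards \cite{Ed} studied the corresponding problem for complete graphs. Our construction inserts closed walks into one initial walk, an idea used for Euler tours in hypergraphs by Glock, Joos, K\"uhn and Osthus \cite{GJKO}. It corrects errors with local switches, a device familiar from absorption arguments such as \cite{GPRS}. We use no theorem from these papers, and no probabilistic tools.

\section{Maximum cuts in powers of paths}\label{sec:cut}

A \emph{word} is a binary sequence $\bb=b_1\ldots b_s$; words are not cyclic. Following \cite{DLR}, we call two distinct positions $i,j$ with $|i-j|\leq k$ a \emph{good pair} if $b_i\neq b_j$, and a \emph{bad pair} otherwise. Let $g(\bb)$ be the number of good pairs. The word is \emph{optimal} if $g(\bb)=\mc(P_s^k)$. Its maximal constant segments are called \emph{blocks}, and their lengths are denoted by $t_1,\ldots,t_r$. In this section and the next, constants implied by $O(\cdot)$ are absolute.

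Put $\delta=\Delta/t$. The definitions give
\begin{equation}\label{ident}
-1<\delta\leq1,\qquad E=T-\mu(\mu+1),\qquad \beta=\Delta+(t-c)^2,\qquad\beta\geq0.
\end{equation}
For $k\geq4$ we also have
\begin{equation}\label{range}
2\mu+1\leq t\leq\tfrac34(k+1),\qquad \mu\geq1.
\end{equation}
Indeed, $t\leq2k/3$ would give $t(t+1)<T$, and $t\geq(3k+4)/4$ would give $t(t-1)>T$.

Let $F(a)=\binom{k+1-a}2$ for $0\leq a\leq k$, and $F(a)=0$ for $a>k$. By inclusion--exclusion, the number of good pairs between consecutive blocks of lengths $a$ and $a'$ is
\begin{equation}\label{two}
T-F(a)-F(a')+F(a+a').
\end{equation}
This equals $aa'$ if $a+a'\leq k$. In particular, every word with $r\geq2$ satisfies
\begin{equation}\label{blocks}
g(\bb)\geq(r-1)T-F(t_1)-F(t_r)-2\sum_{1<j<r}F(t_j).
\end{equation}
As $T-2F(t)=E$, blocks of length $t$ show that
\begin{equation}\label{rough}
\mc(P_s^k)\geq\gamma s-O(k^2).
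\end{equation}

\begin{lemma}\label{start}
Let $k\geq4$ and $s\geq C_0k^4$, with $C_0$ sufficiently large. Some optimal word of length $s$ has two consecutive blocks of total length at least $k+1$.
\end{lemma}

\begin{proof}
Choose an optimal word maximizing $\sum t_j^2$, and suppose that $t_j+t_{j+1}\leq k$ for all $j$. Write the number of good pairs containing position $i$ as $k+e_i$. Call a block \emph{inner} if it lies in $[k+1,s-k]$. Positions in inner blocks have the following properties.
\begin{enumerate}
\item[(a)] $e_i\geq0$. Otherwise changing $b_i$ would increase $g$.
\item[(b)] If $b_i=b_{i+1}$, then $|e_i-e_{i+1}|\leq1$. If $b_i\neq b_{i+1}$, then $e_i+e_{i+1}\leq2$. Both statements follow because $i$ and $i+1$ have $2k-2$ common neighbors in $P_s^k$, and each has just one neighbor besides these and the other.
\item[(c)] If $i$ lies in the $j$-th block, then $e_i\leq k-1-t_j$. Indeed, $i$ forms bad pairs with the rest of its block, with the last position of block $j-2$, and with the first position of block $j+2$.
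\end{enumerate}
Let $\alpha_j$ and $\omega_j$ be the values of $e_i$ at the first and the last position of block $j$. Put $\nu_j=\min(t_j/2,\mu)$ and
\[
\eta=2\gamma-k=\frac{(\mu+1)(t-\mu)}t=3\mu+2-t-2\delta.
\]

\begin{clm}\label{c1}
If blocks $j$ and $j+1$ are inner, then $\nu_j(\omega_j-1)+\nu_{j+1}(\alpha_{j+1}-1)\leq0$.
\end{clm}
\begin{inproof}
By (a), (b) and symmetry, we need only consider $\omega_j=2$ and $\alpha_{j+1}=0$. Changing the first term of block $j+1$ then gives another optimal word. If $t_{j+1}\leq t_j$, this increases the sum of squares of block lengths. Hence $t_{j+1}>t_j$, and so $\nu_{j+1}\geq\nu_j$.
\end{inproof}

\begin{clm}\label{c2}
If block $j$ is inner, then the sum of $e_i$ over this block is at most $\nu_j(\alpha_j+\omega_j-2)+\eta t_j-1/t$.
\end{clm}
\begin{inproof}
Let $a=t_j$. By (b), the $h$-th value in the block is at most $\alpha_j+h-1$ and at most $\omega_j+a-h$.

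If $a\leq2\mu$, we use the first bound on the left half, the second on the right half, and their average at the middle position if there is one. The sum is then at most $\nu_j(\alpha_j+\omega_j-2)+\lfloor(a+1)^2/4\rfloor$. Moreover,
\[
\lfloor(a+1)^2/4\rfloor\leq a(\mu+1)/2\leq\eta a-1/t,
\]
because $\eta-\frac{\mu+1}2=\frac{(\mu+1)(t-2\mu)}{2t}\geq\frac1t$ by (\ref{range}).

If $a>2\mu$, we use the two bounds on the first and the last $\mu$ positions, and (c) elsewhere. The sum is at most $\nu_j(\alpha_j+\omega_j-2)+\psi$, where
\[
\psi=\mu(\mu+1)+(a-2\mu)(k-1-a).
\]
With $d=a-t$ we have $\psi-\eta a=d(2\delta-1)-d^2-2(a-2\mu)$. Since $-3<2\delta-1\leq1$, the number $d(2\delta-1)-d^2$ is at most $0$ for $d\geq0$, and less than $3|d|-d^2\leq2$ for $d<0$. So $\psi-\eta a$ is negative. It is also an integer multiple of $1/t$.
\end{inproof}

Fewer than $4k$ positions lie outside inner blocks, and there are at least $(s-4k)/k$ inner blocks. Summing Claim \ref{c2} over these blocks and applying Claim \ref{c1}, we get
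\[
2g(\bb)=\sum_i(k+e_i)\leq2\gamma s-s/k^2+O(k^2).
\]
For large $C_0$ this contradicts (\ref{rough}).
\end{proof}

\begin{lemma}\label{sparse}
Under the assumptions of Lemma \ref{start}, some optimal word satisfies $t_j+t_{j+1}\geq k$ for all $2\leq j\leq r-2$.
\end{lemma}

\begin{proof}
Call $j$ a \emph{wall} if $b_j\neq b_{j+1}$. For $1\leq i\leq s-k$, let $n_i$ be the number of walls among $i,\ldots,i+k-1$. It suffices to find an optimal word with $n_i\leq2$ for all $i$.

By Lemma \ref{start}, some optimal word has $n_p\leq1$ for some $p$. Among optimal words agreeing with it on $[1,p+k]$, choose one for which the sequence $(|b_j-b_{j-k}|)_{j>p+k}$ is lexicographically largest.

Every wall $j>p+k$ now satisfies $b_j\neq b_{j-k}$. Otherwise exchange $b_j$ and $b_{j+1}$. The pair $\{j-k,j\}$ becomes good. The pair $\{j+1,j+1+k\}$, if it exists, may become bad. The number of good pairs among all the other pairs is unchanged. So the word stays optimal and the sequence above increases, a contradiction.

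We have $n_{p+1}\leq n_p+1\leq2$. Suppose that $i>p$ and $n_i\leq2$. If $i+k$ is not a wall, then $n_{i+1}\leq n_i$. If it is a wall, then $b_i\neq b_{i+k}$, so $n_i$ is odd; hence $n_i=1$ and $n_{i+1}\leq2$. Thus $n_i\leq2$ for all $i\geq p$. Now keep $b_p,\ldots,b_s$ fixed and apply the same argument to the reversed word.
\end{proof}

The next section needs optimal words of a special shape. Let $\tau=\tau'=t$ for $k\geq4$, and let $\tau=3$, $\tau'=2$ for $k=3$. Put
\[
\pp=0^\tau1^{\tau'}0^\tau1^\tau.
\]
A word is \emph{nearly periodic} if it has the form $\boldsymbol{u}\pp^N\boldsymbol{v}$, where $\boldsymbol u$ and $\boldsymbol v$ have total length at most $10k^2$. We prove Theorem \ref{cut} together with the fact that \emph{some optimal word is nearly periodic}.

\begin{proof}[Proof of Theorem \ref{cut}]
First let $k=3$, so that $M_3(s)=2s-4$. The $s-3$ triangles $\{i,i+1,i+3\}$ are edge-disjoint and avoid the pair $\{1,3\}$. The $s-3$ triangles $\{i,i+2,i+3\}$ are edge-disjoint and avoid $\{1,2\}$ and $\{2,3\}$. One of these three pairs is bad, and every triangle contains a bad pair. So at least $s-2$ of the $3s-6$ pairs are bad. Conversely, (\ref{blocks}) gives $g\geq2s-4$ whenever $t_1=t_r=2$ and all other blocks have length $2$ or $3$. Such a word can be chosen nearly periodic.

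Now let $k\geq4$ and $\lambda\in\{c-1,c,c+1\}$. Since $F(a)-F(a+1)=\max(k-a,0)$, all integers $a\geq0$ satisfy
\begin{align}
T-2F(a)-\lambda a&\leq A_\lambda:=E-\lambda t,\label{A}\\
-F(a)-\lambda a&\leq B_\lambda:=\binom\lambda2-\lambda k.\label{B}
\end{align}
Equality holds in (\ref{A}) for $a=t$, and also for $(a,\lambda)=(t+1,c-1)$ and $(t-1,c+1)$. Equality holds in (\ref{B}) for $a=k-\lambda$ and $a=k-\lambda+1$.

Let $V=qE+c\rho-3T$, and for an integer $i$ put
\[
L(i,\lambda)=\lambda s+T+(q+i-4)A_\lambda+2B_\lambda.
\]
Substituting $s=qt+\rho-2k-1$ and $4E=4T-c^2+1$, we obtain
\begin{equation}\label{L}
\begin{aligned}
L(i,c-1)&=V-\rho+i(t-\Delta),\\
L(i,c)&=V-1-i\Delta,\\
L(i,c+1)&=V+\rho-i(t+\Delta).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Upper bound.}
Take the word from Lemma \ref{sparse}. It has $r\geq4$ blocks, by (\ref{rough}) and $g\leq(r-1)T$. Good pairs occur only between consecutive blocks, so (\ref{two}) gives
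\begin{equation}\label{exact}
g=\lambda s+T+\Phi_\lambda(t_1,t_2)+\Phi_\lambda(t_r,t_{r-1})+\sum_{j=3}^{r-2}\bigl(T-2F(t_j)-\lambda t_j\bigr),
\end{equation}
where
\[
\Phi_\lambda(a,a')=T-F(a)-2F(a')+F(a+a')-\lambda(a+a').
\]
If $a+a'\geq k$, then $\Phi_\lambda\leq A_\lambda+B_\lambda$. If $a+a'\leq k$, then
\[
\Phi_\lambda(a,a')=(a'-\lambda)a-F(a')-\lambda a',
\]
which is linear in $a$. Comparing with $a=k-a'$ gives $\Phi_\lambda\leq A_\lambda+B_\lambda$ when $\lambda\leq a'$. Comparing with $a=0$ gives $\Phi_\lambda\leq B_\lambda$ when $\lambda\geq a'$. For $a'=c$ we also have $\Phi_c=-F(c)-c^2=B_c-\beta$. So each of the two ends of the word is of one of the following kinds:
\begin{enumerate}
\item[(I)] $\Phi_\lambda\leq A_\lambda+B_\lambda$ for all three $\lambda$;
\item[(II)] $\Phi_\lambda\leq B_\lambda$ for all three $\lambda$;
\item[(III)] $\Phi_\lambda\leq A_\lambda+B_\lambda$ for $\lambda\leq c$, $\ \Phi_{c+1}\leq B_{c+1}$, and $\Phi_c=B_c-\beta$.
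\end{enumerate}
Assign a kind to each end. Let $h$ be the number of ends of kind (III), and let $i_0$ be $r-q$ plus the number of ends of kind (I). By (\ref{A}) and (\ref{exact}),
\begin{gather*}
g\leq L(i_0,c),\qquad g\leq L(i_0,c+1),\qquad g\leq L(i_0+h,c-1),\\
g\leq L(i,c)-\beta\quad\text{for } i_0\leq i<i_0+h.
\end{gather*}
We apply (\ref{L}), recalling that $t-\Delta\geq0$ and $t+\Delta\geq1$.
\begin{itemize}
\item If $i_0+h\leq0$, then $g\leq V-\rho$.
\item If $i_0\leq0<i_0+h$, then $g\leq V-1-\beta$.
\item If $i_0=1$, then $g\leq V-\Delta-\max(t-\rho,1)$.
\item If $i_0\geq2$, then $g\leq V+\rho-2(t+\Delta)\leq V-\Delta-(t-\rho)-1$.
\end{itemize}
In every case $g\leq M_k(s)$.

\medskip\noindent\textbf{Lower bound.}
Let $a=k-c+1=t-\mu\geq2$, and let $[x]^j$ stand for $j$ blocks of length $x$. Each of the following lists of block lengths has sum $s$. The stated bound on $g$ follows from (\ref{blocks}) and the equality cases of (\ref{A}) and (\ref{B}).
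\[
\begin{array}{lll}
a,\ [t+1]^{\rho-1},\ [t]^{q-3-\rho},\ a & & g\geq L(0,c-1),\\[2pt]
a-1,\ [t-1]^{t-\rho-1},\ [t]^{q-2-t+\rho},\ a-1 & (\rho<t) & g\geq L(1,c+1),\\[2pt]
a-1,\ [t]^{q-3},\ a & (\rho=t) & g\geq L(1,c).
\end{array}
\]
By (\ref{L}), these words attain $M_k(s)$ unless $\beta+1$ is strictly the smallest term of the minimum in (\ref{M}).

In that case $\rho\geq\beta+2$, and (\ref{ident}) gives $t-\rho\geq(t-c)^2+2$. The first inequality implies $\rho-2c+k\geq1$, and the second implies $\rho\leq c-2$. Take the block lengths
\[
\rho-2c+k,\ c,\ [t]^{q-4},\ a.
\]
They sum to $s$, and the first two sum to less than $k$. Hence (\ref{exact}) with $\lambda=c$ gives $g\geq L(0,c)-\beta=M_k(s)$.

All four words are nearly periodic.
\end{proof}

\section{Shortest $k$-radius sequences for complete bipartite graphs}\label{sec:design}

Let $X$ and $Y$ be the classes of $K_{m,n}$, with $|X|=m$. The \emph{characteristic word} of a sequence of vertices has $0$ in place of each vertex of $X$ and $1$ in place of each vertex of $Y$. The aim of this section is the following theorem.

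\begin{theorem}\label{realize}
There is an absolute constant $C$ with the following property. If $k\geq3$, $m\geq Ck$ and $n\geq Ck^{10}$, then every nearly periodic word $\bb$ with $mn\leq g(\bb)<mn+k$ is the characteristic word of a $k$-radius sequence for $K_{m,n}$.
\end{theorem}

We say that a one \emph{sees} the zeros with which it forms good pairs. Once the zeros are labeled by vertices of $X$, every one sees a subset of $X$. We shall choose the labels so that these subsets can be arranged into $n$ partitions of $X$. Each partition is then assigned to a vertex of $Y$.

Consider a segment $0^\tau1^{\tau'}0^\tau1^\tau0^\tau$ inside a long repetition of $\pp$. Any two consecutive blocks have total length at least $k$. Hence the $i$-th one in a block of length $\sigma$ sees exactly the last $\min(\tau,k+1-i)$ zeros of the preceding block and the first $\min(\tau,k-\sigma+i)$ zeros of the following block. Number the zeros of the segment $1,\ldots,3\tau$. Each of its ones sees an interval of these numbers. Let $\mathcal D$ be the multiset of lengths of these intervals, and let $\kappa$ be its sum.

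For $k\geq4$, the multiset $\mathcal D$ consists of two copies of the numbers $k+\min(i,t+1-i,\mu+1)$, $1\leq i\leq t$. For $k=3$ it is $\{4,4,4,5,5\}$. Using (\ref{range}), we get two properties.
\begin{enumerate}
\item[(P1)] The values in $\mathcal D$ form an interval $D\subseteq[k+1,2k]$ of $\ell\geq\max(2,k/4)$ integers. Each value occurs at least twice, and $|\mathcal D|\leq\min(6\ell,2k)$. In particular, $\kappa\leq4k^2$.
\item[(P2)] Exactly one of the intervals contains just one of the numbers $\tau+1$ and $\tau+2$, and this interval starts at $\tau+2$. We denote its length by $d^*$.
\end{enumerate}
The interval in (P2) belongs to the $(k+2-\tau)$-th one of the second block of ones. This one exists because $2\tau\geq k+2$.

In the next four lemmas $X$ is any set of $m\geq25000k$ elements. We begin with the numerical part of the problem.

\begin{lemma}\label{numbers}
Consider a multiset made of $N\geq1$ copies of $\mathcal D$ and $K$ \emph{extra} integers from $[1,4k]$. Suppose that $N\geq8Km/k^2$ and that the total sum is divisible by $m$. Then the multiset can be split into groups of sum $m$, each containing at most one extra integer.
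\end{lemma}

\begin{proof}
Let $p=\min D+\max D$. By (P1), each copy of $\mathcal D$ splits into the $\ell$ ordered pairs $(d,p-d)$, $d\in D$, and at most $4\ell$ single numbers. We call $d$ the \emph{type} of the pair $(d,p-d)$.

Form a row of $N\ell$ \emph{bundles}. Each consists of a slot of weight $p$, to be filled later by a pair, and at most four singles. Add the extra integers to the bundles numbered $\lceil m/k\rceil,2\lceil m/k\rceil,\ldots$; this is possible since $K\lceil m/k\rceil\leq Nk/4\leq N\ell$. Every bundle has weight between $2k$ and $16k$.

Cut the row into groups so that the first $i$ groups form the shortest initial segment of weight at least $im$. This weight is $im+\varepsilon_i$, where $0\leq\varepsilon_i<16k$, and $\varepsilon_i=0$ for the last group. Each group has weight within $16k$ of $m$. So it has fewer than $m/k$ bundles, and hence at most one extra integer. It also has more than $1536$ bundles.

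It remains to pass weight $\varepsilon_i$ from group $i$ to group $i+1$, for each $i$. As $\lfloor\ell/2\rfloor\geq k/12$, we can write $\varepsilon_i$ as a sum of at most $192$ integers from $[1,\ell/2]$. For each summand $j$, choose unused pairs of types $d+j$ and $d$, for some $d$. Put them into free slots of groups $i$ and $i+1$, respectively, and exchange their first entries. This passes weight $j$.

At most $384$ slots of each group are used in this way, so fewer than $N\ell/4$ pairs are used altogether. Thus at any moment fewer than $\ell/4$ types are exhausted. They exclude fewer than $\ell/2$ of the $\ell-j\geq\ell/2$ candidates for $d$, so the choice is always possible. Finally, put the remaining pairs into the remaining slots.
\end{proof}

A \emph{family} is a multiset of subsets of $X$, and $+$ denotes the union of multisets. A \emph{resolution} of a family splits it into \emph{classes}, each of which is a partition of $X$. A family that has a resolution is \emph{resolvable}.

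A \emph{state} is a sequence of $\tau$ distinct elements of $X$. A \emph{link} is a sequence of $3\tau$ distinct elements of $X$. We regard a link as a directed edge from the state formed by its first $\tau$ terms to the state formed by its last $\tau$ terms. Using a link to label the zeros of $0^\tau1^{\tau'}0^\tau1^\tau0^\tau$, we obtain the family of sets seen by the ones. For a multiset $\mathcal A$ of links, let $\cF(\mathcal A)$ be the union of these families. A walk with $N$ links is thus a labeling of the zeros of $\pp^N0^\tau$.

Let $\pi$ be a cyclic order of $X$. An \emph{arc} is a segment of consecutive elements of $\pi$. The \emph{ring} $\mathcal R_\pi$ consists of all $m$ arcs of length $3\tau$, each taken $6m$ times. So it has $6m^2$ links.

\begin{lemma}\label{ring}
Let $S$ and $R$ be arcs of $\pi$ with lengths in $D$, such that $R$ begins immediately after $S$. Then $\cF(\mathcal R_\pi)$ has a resolution in which some class contains both $S$ and $R$. In particular, $\cF(\mathcal R_\pi)$ is resolvable.
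\end{lemma}

\begin{proof}
Take $6m$ copies of $\mathcal D$. For each number $d$ in this multiset, the family $\cF(\mathcal R_\pi)$ contains one copy of each of the $m$ arcs of length $d$, and it contains nothing else.

In one copy of $\mathcal D$, replace two members equal to $|S|$ and $|R|$ by their sum, and declare all numbers of this copy extra. Since $K\leq2k$ and $6m-1\geq16m/k$, Lemma \ref{numbers} applies. For each resulting group, place arcs of the given lengths one after another around $\pi$. Split the merged arc into an arc of length $|S|$ followed by an arc of length $|R|$. The $m$ rotations of all these partitions form the required resolution.
\end{proof}

Fix a sequence $P$ of $3\tau$ distinct elements of $X$. A multiset of links is \emph{anchored} if, as a digraph, it has equal in-degree and out-degree at each state, and each of its components contains a state which is a segment of $P$.

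A ring has equal in- and out-degrees, and its links move arcs of length $\tau$ forward by $2\tau$ positions. Therefore,
\begin{equation}\label{meet}
\parbox{0.8\linewidth}{for every arc $Q$ of length $3\tau$, each component of $\mathcal R_\pi$ contains a segment of $Q$ as a state.}
\end{equation}
In particular, $\mathcal R_\pi$ is anchored if $P$ is an arc of $\pi$.

The next lemma allows us to change a set one element at a time.

\begin{lemma}\label{switch}
Let $S\subseteq X$, $|S|\in D$, $x\in S$ and $x'\in X\setminus S$. Put $S'=(S\setminus\{x\})\cup\{x'\}$. There are an anchored multiset $\mathcal A$ of $12m^2$ links and a resolvable family $\mathcal G$ such that
\[
\{S\}+\cF(\mathcal A)=\{S'\}+\mathcal G.
\]
\end{lemma}

\begin{proof}
Choose a sequence $Q$ of $3\tau$ distinct elements outside $P\cup S\cup S'$. Let $\pi$ be a cyclic order in which $Q$ is an arc, $S'$ is an arc ending with $x'$, and $x$ immediately follows $x'$. Let $\pi'$ be a cyclic order in which $P$ and $Q$ are arcs. By (\ref{meet}), $\mathcal R_\pi+\mathcal R_{\pi'}$ is anchored.

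In one copy of the link of $\mathcal R_\pi$ having $x'$ and $x$ at positions $\tau+1$ and $\tau+2$, exchange these two terms. Let $\mathcal A$ be the multiset obtained in this way from $\mathcal R_\pi+\mathcal R_{\pi'}$. The ends of the link have not changed, so $\mathcal A$ is anchored. By (P2), exactly one set of the family has changed. It is the arc $R$ of length $d^*$ starting at $x$, which has become $R'=(R\setminus\{x\})\cup\{x'\}$.

By Lemma \ref{ring}, $\cF(\mathcal R_\pi+\mathcal R_{\pi'})$ has a resolution with $S'$ and $R$ in one class. The sets $S$ and $R'$ are disjoint, and $S\cup R'=S'\cup R$. Replacing $S',R$ by $S,R'$ in that class gives a resolution of the required family $\mathcal G$.
\end{proof}

\begin{lemma}\label{piece}
Let $u,v$ be states, and let $\mathcal I$ be a family of at most $20k^2$ nonempty sets, each of size at most $2k$. Suppose that $N\geq600k^2m^4$ and
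\[
N\kappa+\sum_{S\in\mathcal I}|S|=mn
\]
for an integer $n$. Then there is a walk $W$ with $N$ links from $u$ to $v$ such that $\mathcal I+\cF(W)$ has a resolution into $n$ classes, in which the members of $\mathcal I$ lie in distinct classes.
\end{lemma}

\begin{proof}
Choose $N'\equiv N\pmod{6m^2}$ with $6m^2\leq N'<12m^2$. Any two disjoint states are joined by a link, so any two states are joined by walks of all lengths at least $2$. Hence there is a walk $W'$ with $N'$ links from $u$ to $v$ which visits all segments of $P$ of length $\tau$.

The sizes of the members of $\mathcal I+\cF(W')$ sum to $mn-(N-N')\kappa$, a multiple of $m$. Apply Lemma \ref{numbers} to these sizes, treating those coming from $\mathcal I$ as extra. For each group, choose a partition of $X$ into parts of the given sizes. If the group has an extra integer, let the corresponding member of $\mathcal I$ be one of the parts. This assigns to each member of $\cF(W')$ a \emph{target} set of the same size. The targets together with $\mathcal I$ have a resolution in which the members of $\mathcal I$ lie in distinct classes.

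There are at most $2kN'$ members of $\cF(W')$, and each can be turned into its target by at most $2k$ replacements of one element. Apply Lemma \ref{switch} to each replacement, and add all the resulting multisets of links to $W'$. The number of links is now at most
\[
N'+4k^2N'\cdot12m^2\leq600k^2m^4\leq N,
\]
and it is congruent to $N$ modulo $6m^2$. Add rings having $P$ as an arc until there are exactly $N$ links.

The family of these links consists of the targets and a resolvable family. Everything added to $W'$ is anchored, so the links form a connected digraph with an Euler trail $W$ from $u$ to $v$. The sets in $\mathcal I+\cF(W)$ have total size $mn$, so there are $n$ classes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{realize}]
Write $\bb=\boldsymbol u\,\pp\,\pp^N\pp\,\boldsymbol v$, and call the middle $N$ copies of $\pp$ \emph{central}. Discard $g(\bb)-mn<k$ good pairs lying inside the first copy of $\pp$. From now on a one sees a zero only through the remaining $mn$ pairs. The zeros of each central copy lie in exactly $\kappa$ pairs, and all other zeros lie in at most $40k^3$ pairs altogether.

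Let $m'$ be the least multiple of $\kappa$ with $m'\geq25000k$. Split $X$ into sets $X_0,\ldots,X_h$, where $|X_i|=m'$ for $i\geq1$ and $25000k\leq|X_0|<25000k+m'$. All these sets have size $O(k^2)$. Split the central copies, from left to right, into runs numbered $0,\ldots,h$, so that run $i$ has $m'n/\kappa$ copies for $i\geq1$. This leaves more than $(|X_0|-1)n/\kappa$ copies for run $0$. For $i\geq1$ let $Z_i$ be the set of zeros of run $i$, and let $Z_0$ consist of all other zeros. For every $i\geq0$, the zeros in $Z_i$ lie in exactly $|X_i|n$ pairs.

Let run $i$ have $N_i+1$ copies. Its initial segment $\pp^{N_i}0^\tau$ will be called the $i$-th \emph{chain}. The ones in chains are \emph{regular}, and all other ones are \emph{irregular}. A regular one sees only zeros of its own chain. An irregular one sees no zeros of a chain except those in its first and last blocks. At most $20k^2$ irregular ones see zeros of a given $Z_i$, and each irregular one sees zeros of at most two of these sets.

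We first label the irregular ones greedily with vertices of $Y$, so that any two which see zeros of the same $Z_i$ get different labels. This is possible as $n>40k^2$. Next, for each $i$, we label with vertices of $X_i$ all zeros of $Z_i$ except those strictly between the first and the last block of the $i$-th chain. We do it greedily, so that labeled zeros at distance at most $2k$ get different labels.

The two end blocks of the $i$-th chain now carry states $u_i$ and $v_i$. Let $\mathcal I_i$ be the family of nonempty subsets of $X_i$ seen by irregular ones. Then
\[
N_i\kappa+\sum_{S\in\mathcal I_i}|S|=|X_i|n.
\]
Since $\kappa\leq4k^2$, $|X_i|=O(k^2)$ and $n\geq Ck^{10}$, we have $N_i\geq600k^2|X_i|^4$ for large $C$. Apply Lemma \ref{piece} to $X_i$, and label the rest of the zeros of the chain according to the walk obtained.

The members of $\mathcal I_i$ lie in distinct classes of the resolution, and they are seen by ones with distinct labels. So there is a bijection from the $n$ classes to $Y$ which agrees with these labels. Give each regular one of the chain the label of its class. Now, for every $y\in Y$, the ones labeled $y$ together see all of $X_i$. This holds for every $i$, so we have a $k$-radius sequence for $K_{m,n}$.
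\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first estimate $M_k$. Write $M_k(s)=\gamma(s+2k+1)-3T-\theta$. By (\ref{M}),
\[
\theta=\min\bigl\{(1-\delta)\rho,\ \beta+1-\delta\rho,\ \delta(t-\rho)+\max(t-\rho,1)\bigr\}.
\]
All three terms are nonnegative by (\ref{ident}). If $\rho<t$, the smaller of the first and the third is at most $t(1-\delta^2)/2$. If $\rho=t$, the third equals $1$. Hence $0\leq\theta\leq t/2\leq\gamma$, that is,
\begin{equation}\label{sandwich}
\gamma(s+2k)-3T\leq M_k(s)\leq\gamma(s+2k+1)-3T.
\end{equation}

Let $s$ be the least integer with $\mc(P_s^k)\geq mn$. For large $C$, both $\mc(P_{s'}^k)$ and $M_k(s')$ are less than $mn$ whenever $s'<C_0k^4$. So, by Theorem \ref{cut}, $s$ is also the least integer with $M_k(s)\geq mn$, and there is a nearly periodic optimal word $\bb$ of length $s$. Moreover,
\[
mn\leq g(\bb)\leq\mc(P_{s-1}^k)+k<mn+k.
\]
Theorem \ref{realize} and (\ref{lower}) give $f_k(K_{m,n})=s$. The last statement of the theorem follows from (\ref{sandwich}).
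\end{proof}

\section{Small classes and small radii}\label{sec:small}

We now define $\varphi_k(m)$. As in \cite{DLR}, we use a de Bruijn graph. Each word $w$ of length $2k+1$ is viewed as an edge from its prefix of length $2k$ to its suffix of length $2k$. Let $W_d$ be the set of such words with middle term $1$ and exactly $d$ zeros. Let $\mathcal U$ be the set of all multisets of at most $m$ integers from $[1,2k]$ with sum at least $m$. For $U\in\mathcal U$, let $U(d)$ be the multiplicity of $d$ in $U$.

Then $\varphi_k(m)$ is the minimum of $\sum_w\xi_w$, taken over all nonnegative circulations $\xi$ in this graph and all probability distributions $\zeta$ on $\mathcal U$ such that
\[
\sum_{U\in\mathcal U}U(d)\,\zeta_U\leq\sum_{w\in W_d}\xi_w\qquad(1\leq d\leq2k).
\]

\begin{proof}[Proof of Theorem \ref{fixed}]
Take a $k$-radius sequence of length $s$ for $K_{m,n}$, and extend its characteristic word periodically. The $s$ windows of length $2k+1$ centered at the original positions form a closed walk. For each $y\in Y$, the windows centered at the occurrences of $y$ contain at least $m$ zeros in total. A minimal set of these windows with the same property defines a member of $\mathcal U$. Dividing the counts of windows and of members of $\mathcal U$ by $n$, we get a feasible solution of value $s/n$. So $f_k(K_{m,n})\geq\varphi_k(m)n$.

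Conversely, take a rational optimal solution, and let $h$ be a common denominator of its entries. Split $h\xi$ into closed walks, that is, into cyclic words. Identify $X$ with $\mathbb Z_m$ and let $R$ be a positive integer. For each of these words and each $i\in\mathbb Z_m$, write the word $R+2k$ times and label its zeros consecutively by $i,i+1,\ldots$. Concatenate all the results. The total length is $mhR\,\varphi_k(m)+O(1)$.

Consider a one in the middle $R$ repetitions whose window has $d$ zeros. As $i$ varies, its $m$ copies see the sets $\{j,\ldots,j+d-1\}$, once for each $j\in\mathbb Z_m$. For $U\in\mathcal U$, consecutive sets of this form with lengths given by $U$ cover $\mathbb Z_m$, and rotating them gives $m$ covers. By the constraints, we can use each $U$ in this way $hR\zeta_U$ times. We obtain $mhR$ covers of $X$ by disjoint collections of ones. Take $R=\lceil n/(mh)\rceil$, assign $n$ of the covers to the vertices of $Y$, and label the other ones arbitrarily.
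\end{proof}

Finally, we explain why Theorem \ref{main} starts at $k=3$. For $k=1$ the problem is one of covering edges by trails (compare \cite[Section 3]{DLR}). Euler's theorem gives $f_1(K_{m,n})=mn+\max(1,n_o/2)$, where $n_o$ is the number of vertices of odd degree. For $k=2$ we have $\gamma=3/2$, and the obstruction is divisibility by $3$.

\begin{prop}\label{k2}
We have $f_2(K_{m,n})=\frac23mn+O(m+n)$. If $m$ is not divisible by $3$, then $f_2(K_{m,n})\geq\frac23mn+\frac n9$.
\end{prop}

\begin{proof}
Label the zeros of $(0011)^{\lceil n/2\rceil}00$ cyclically with three vertices of $X$. Every one sees all three, so $f_2(K_{m,n})\leq\lceil m/3\rceil(2n+4)$.

Now take a $2$-radius sequence of length $s$. Let its characteristic word have $g$ good pairs, and $h$ bad pairs at distance $2$. Any three consecutive positions contain a bad pair. A pair at distance $1$ lies in at most two such triples, and a pair at distance $2$ lies in one. So at least $(s-2+h)/2$ of the $2s-3$ pairs are bad, and
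\[
mn\leq g\leq\tfrac32s-2-\tfrac h2.
\]
This proves the first statement.

A position $i\in[3,s-2]$ with $b_{i-2}\neq b_i\neq b_{i+2}$ and $b_{i-1}\neq b_{i+1}$ lies in exactly three good pairs. All but at most $3h+4$ positions are of this form. If $3\nmid m$, then each $y\in Y$ either occurs at an exceptional position or has more than $m$ good pairs at its occurrences. Thus
\[
n\leq3h+4+(g-mn)\leq6\left(g+\tfrac h2-mn\right)+4\leq9s-6mn.\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}

For each fixed $k\geq3$, Theorem \ref{main} settles the problem for all large $m$ and $n$. When $k$ grows, a gap remains between the linear condition on one class and the polynomial condition on the other. Our proof needs many copies of every arc, and we could not close this gap.

\begin{problem}
Is there an absolute constant $C$ such that equality holds in (\ref{lower}) for all $k\geq3$ and $m,n\geq Ck$?
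\end{problem}

For $k=2$, Proposition \ref{k2} gives the correct order of the error term in the worst case, but not its value.

\begin{problem}
What is the exact value of $f_2(K_{m,n})$ for large $m$ and $n$?
\end{problem}

By Theorem \ref{main}, $\varphi_k(m)=m/\gamma$ for $k\geq3$ and $m\geq Ck$. For smaller $m$ we only have the linear program.

\begin{problem}
Find a closed formula for $\varphi_k(m)$. From which value of $m$ on is it equal to $m/\gamma$?
\end{problem}

\end{document}
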